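# How Much to Hide? Information, Incentives, and the Limits of Statistical Discrimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** "Ban the Box" laws hide an applicant's record from employers. We ask what can be achieved by hiding any part of it. We work in the Arrow–Coate–Loury model of investment in skills, with an arbitrary test, an arbitrary distribution of costs, and either fixed or competitive wages. We characterize every outcome that can arise under any information about identity. We also find, in closed form, a single policy that maximizes qualification, profit, and total surplus among all policies in which workers know what employers are told. It pools each qualified worker with just enough unqualified workers to keep her investment worthwhile, and it leaves nobody worse off than full disclosure. Under competitive wages, secret policies cannot improve on it. Finally, we determine when concealment is a Pareto improvement in smooth markets. If groups differ along two dimensions, partial bans dominate both the box and the full ban ex ante. Yet any departure from the box that changes workers' treatment harms some of them, unless a group above the bottom contains unqualified workers who are indifferent about investing.

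## 1. Introduction

Employers, landlords, and admissions officers judge individuals partly by the groups to which they belong. When they do so because group membership predicts something they cannot observe, they discriminate statistically. A common response is to take the information away.

This article examines how much of it should be taken away. Patty and Penn (2023) compare revealing everything with revealing nothing, in a model with two groups, two cost levels, a fixed wage, and three test results. They find that revealing nothing can benefit workers and employers at once, and they suggest that such gains from partial blinding are widespread. Their analysis raises three questions. What can concealment achieve? Which form of it is best? And when does everyone gain? We answer these questions for general tests and costs.

### 1.1 Reputation, Doubt, and Incentives

A worker has little reason to become qualified if the employer is sure that she is unqualified. She also has little reason if the employer is sure that she *is* qualified. In both cases he pays little attention to her test result.

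Incentives therefore require doubt. A rational employer doubts a worker only if some of the people who look like her really are unqualified. We call these people her **cover**. Full disclosure wastes talent, because it forces a group of able workers to supply its own cover. A full ban gives every worker the same cover, whatever she needs. The optimal policy treats cover as a scarce resource and allocates it.

## 2. Between the Box and the Ban

Ban the Box (BTB) removes questions about criminal history from job applications. There is evidence that employers respond by relying more heavily on race (Agan and Starr 2018; Doleac and Hansen 2020).

Many actual rules fall between the box and the ban. Some offenses are sealed while others are reported, and credit histories are compressed into grades. Each such rule turns a person's **record** into a **label** that the decision-maker sees. We allow every rule of this kind, including random ones. The regulator controls nothing else: she cannot alter the test, make transfers, or dictate who is hired.

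## 3. Our Model

Workers decide whether to become qualified. The employer then sees a label and a test result, and he cannot commit in advance to how he will use them. We call a policy **transparent** if each worker knows her label before investing, and **secret** otherwise. Our results are as follows.

1. Two families of inequalities describe every equilibrium outcome of every policy (Proposition 1).
2. One explicit policy maximizes qualification, profit, and surplus over all records and all transparent policies (Proposition 2). It uses records that reveal costs, and it can be approximated with records that predict them well (Proposition 3).
3. The attainable qualification rates have an exact characterization when secret policies are allowed. Under competitive wages, secrecy cannot raise qualification or surplus (Proposition 4).
4. For a given, possibly very noisy, system of records in a smooth market:
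   - partial bans dominate the box and the ban ex ante when groups differ along two dimensions (Proposition 5), but
   - the box can be improved without harming any worker only under an indifference condition, which is also sufficient (Proposition 6).

### 3.1 Related Models

The investment model is that of Arrow (1973) and Coate and Loury (1993); Moro and Norman (2004) develop it with competitive wages. Lundberg and Startz (1983) and Norman (2003) ask whether statistical discrimination is efficient, Kim and Loury (2019) let workers choose their perceived identities, and Liang and Madsen (2024) study how an additional covariate changes effort. These papers do not optimize over what the employer learns about identity. Zapechelnyuk (2020) designs the report about quality itself, and Penn and Patty (2026) let the decision-maker commit to a rule. That uncertainty sustains reputational incentives is familiar from Holmström (1999) and Mailath and Samuelson (2001).

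Our first question is the one that Bergemann, Brooks, and Morris (2015) ask of price discrimination. Proposition 1 combines the use of recommendations in Bergemann and Morris (2016) with a theorem of Strassen (1965).

The closest work on optimal pooling is Kolotilin, Corrao, and Wolitzky (2025), which generalizes, among others, Goldstein and Leitner (2018). They assume one-dimensional types, smoothness, and a unique outcome in each pool, all of which can fail here. Proposition 5 builds on perturbation ideas from their paper and from Rayo and Segal (2010). Proposition 6 is related to Doval and Smolin (2024) and Kartik, Lee, and Suen (2021), who study the beliefs that each type can expect to face when quality is exogenous.

## 4. A Moral Hazard Model With a General Test

**Workers.** There is a unit mass of workers. Each privately knows her **cost** $c\ge 0$ and chooses whether to become qualified ($q=1$) or not ($q=0$). Her payoff is her pay minus $cq$. Costs are bounded, with distribution $G$.

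**The Test.** The employer sees a result $\theta$ with density $f_q$, relative to some measure, where $f_0\neq f_1$. A result is **inconclusive** if $f_0(\theta)f_1(\theta)>0$. Such results have positive probability, and on them we write $\ell=f_1/f_0$. Any other result reveals $q$ and is believed, whatever the employer's prior. Let $\phi_q$ be the probability of such a conclusive result given $q$.

**Pay.** An employed worker produces $Bq$. We consider two institutions.

- Under a **fixed wage** $w\in(0,B)$, the employer decides whether to hire, and earns $Bq-w$ if he does.
- Under **competitive wages**, every worker is employed and is paid $B$ times the posterior probability that she is qualified.

Patty and Penn's model has a fixed wage and one inconclusive result.

**Market States.** A **state** is a triple $z=(\pi,u_0,u_1)$. Here $\pi$ is the employer's belief, before the test, that the worker is qualified. The number $u_q$ is the expected pay of a worker with qualification $q$ when the employer acts optimally on that belief. One belief may give several states, because the employer may be indifferent. Let $Z$ be the set of states.

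The **return** to qualification is $\beta=u_1-u_0$, and $\bar\beta$ is its maximum on $Z$. A qualified worker's expected output is $y=Bu_1/w$ under a fixed wage and $y=B$ under competition. Profit per applicant is
$$V=\pi(y-u_1)-(1-\pi)u_0 .$$

### 4.1 Equilibrium Analysis

The two institutions share a common structure. All proofs are in Appendix A.

**Lemma 1.**

(a) *$Z$ is a continuous arc, totally ordered coordinate by coordinate. It runs from $\underline z$, the only state with $\pi=0$, to $\bar z$, the only state with $\pi=1$.*

(b) *On $Z$, $u_1$ is a continuous, concave, strictly increasing function of $u_0$, and $0\le\beta\le y$.*

(c) *The functions $y$, $V$, and (where $\pi>0$) $V/\pi$ are nonnegative and nondecreasing. At $\underline z$ we have $u_0=V=0$.*

(d) *Under competitive wages, $\beta$ is a concave function of $\pi$.*

Consider a pool of workers who look alike and whose costs have distribution function $H$. A state is an equilibrium for this pool if the belief can be confirmed by optimal investment, that is, if $H(\beta-)\le\pi\le H(\beta)$.

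**Lemma 2.** *The highest equilibrium state of the pool is*
$$z(H)=\max\{z\in Z:\ \pi(z)\le H(\beta(z))\}.$$

A worker's payoff, $\max\{u_0,u_1-c\}$, and profit are both nondecreasing in the state. Hence $z(H)$ is everyone's preferred equilibrium. Like Patty and Penn, we evaluate the box and the ban at this equilibrium. Our upper bounds will apply to all equilibria.

## 5. Market Heterogeneity: Records and Labels

Each worker now has a record $g$, and her cost has distribution function $G_g$. A **record system** is a joint distribution of $(g,c)$ with cost marginal $G$. Records are **perfect** if $g=c$. All spaces are standard Borel, and we ignore sets of workers of measure zero.

A **policy** uses $g$ and a randomization device to draw a label $m$ for the employer and a **notice** $s$ for the worker. It is transparent if $s=m$. The box is the transparent policy $m=g$, and BTB gives everyone the same label.

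An **equilibrium** assigns a state $z$ to each label and a possibly random choice $q$ to each $(g,s,c)$. Writing $r=\mathbb E[\beta\mid g,s]$ for the return that the worker expects, we require
$$q=1\Rightarrow c\le r,\qquad q=0\Rightarrow c\ge r,\qquad \Pr[q=1\mid m]=\pi. \tag{1}$$
Given $(g,s)$, the state is independent of $(c,q)$.

We track the qualification rate $X=\Pr[q=1]$, profit $U_E=\mathbb E[V]$, the average worker's payoff $U_W$, and total surplus
$$S=U_E+U_W=\mathbb E[q(y-c)].$$
An outcome is **attainable** if it arises in some equilibrium of some policy under some record system.

### 5.1 The Limits of Statistical Discrimination

Let $\nu$ be the distribution of states. Write $G=G^1+G^0$, where the measures $G^1$ and $G^0$ give the costs of qualified and unqualified workers. Together, these objects determine $X$, $U_E$, and $U_W$.

**Proposition 1.** *The outcome $(\nu,G^1,G^0)$ is attainable if and only if $G^1$ has mass $\int\pi\,d\nu$ and, for every real $t$,*
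$$\int\pi(\beta-t)^+d\nu\ \ge\int(c-t)^+dG^1,\qquad \int(1-\pi)(t-\beta)^+d\nu\ \ge\int(t-c)^+dG^0. \tag{2}$$

The first family of inequalities says that the qualified face enough high returns to justify their costs. The second says that the unqualified face enough low returns to justify not investing.

## 6. The Optimal Partial Ban

For $c\le\bar\beta$, let
$$z^+(c)=\max\{z\in Z:\ \beta(z)\ge c\}$$
be the most favorable state in which a worker with cost $c$ is still willing to qualify. For $c>\bar\beta$, set $z^+(c)=\underline z$. Her **cover requirement** is
$$k(c)=\frac{1-\pi(z^+(c))}{\pi(z^+(c))}\in[0,\infty].$$
This is the smallest number of unqualified workers who must share her label. It is nondecreasing in $c$, and it does not depend on the population.

### 6.1 Transparent Policies

Rank workers by cost, breaking ties at random. Rank $x$ is then uniform on $(0,1)$ and has cost $c(x)$, the $x$-quantile of $G$. Define
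$$X^*=\max\Big\{X\in[0,1]:\ \int_0^X k(c(x))\,dx\le 1-X\Big\}. \tag{3}$$

The **cover policy** uses perfect records and has three parts.

1. A worker of rank $x\le X^*$ receives label $x$.
2. Label $x$ also receives $k(c(x))$ workers for each worker of rank $x$. They are drawn at random from the ranks above $X^*$.
3. Anyone left over receives a residual label.

Our main result is that this policy is optimal for three objectives at once.

**Proposition 2.** *For every test, every cost distribution, and either wage institution, the cover policy has an equilibrium in which exactly the ranks up to $X^*$ qualify. In it, label $x$ has state $z^+(c(x))$ and the residual label has state $\underline z$. Moreover:*

(a) *This equilibrium maximizes each of $X$, $U_E$, and $S$ over all record systems, all transparent policies, and all their equilibria.*

(b) *Every worker and the employer are at least as well off as under the box with perfect records. If $G$ has no atoms, every worker who serves as cover is strictly better off.*

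Under the box with perfect records, workers with cost $c$ reach the state $z^+(c)$ only because some of them stay unqualified. The cover policy lets those workers qualify and fills their places with higher-cost workers. The newcomers gain a better reputation, and the employer's beliefs remain correct.

**An Example.** Let $w=1$ and $B=2$. Let $f_1(\theta)=2\theta$ and $f_0(\theta)=2(1-\theta)$ on $[0,1]$, and let costs be uniform on $[0,1]$. The employer hires when $\theta\ge 1-\pi$. Hence $u_0=V=\pi^2$, $\beta=2\pi(1-\pi)$, and the belief at $z^+(c)$ is $(1+\sqrt{1-2c})/2$ for $c\le 1/2$. Direct integration gives Table 1.

| Policy | Qualification | Profit | Workers' payoff |
|---|---|---|---|
| BTB | 24/48 | 12/48 | 18/48 |
| The box, with perfect records | 20/48 | 17/48 | 17/48 |
| Cover policy | 24/48 | 20/48 | 20/48 |

*Table 1: Three policies compared.*

Here the employer prefers the box to the ban, and the average worker prefers the ban to the box. Both prefer the cover policy to either.

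A full ban can be optimal when all able workers have the same cost.

**Corollary 1.** *Suppose a share $\bar p$ of workers have cost $c_L$, where $0<k(c_L)<\infty$, and the rest have costs above $\bar\beta$. If $\bar p\ge 1/(1+k(c_L))$, then BTB attains the maxima in Proposition 2(a).*

Indeed, $z^+(c_L)$ is then an equilibrium of the pooled population, with qualification rate $X^*=1/(1+k(c_L))$. For Patty and Penn's positively informative tests, this rate is their hiring threshold $p_E^*$. So in the setting of their Proposition 3, no transparent policy does better than the ban, however good the records.

The optimum does not rely on records being exactly perfect.

**Proposition 3.** *Suppose $G$ has no atoms. For every $\varepsilon>0$ there is a $\delta>0$ with the following property. If some predictor $\hat c(g)$ satisfies $\mathbb E|c-\hat c(g)|\le\delta$, then some transparent policy has an equilibrium in which each of $X$, $U_E$, and $U_W$ is at least its value under the cover policy minus $\varepsilon$.*

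### 6.2 Secret Policies

Secrecy may economize on cover, because a worker can be motivated by the mere chance of receiving a label that invites scrutiny. But those who serve as cover must then be willing to stay unqualified, so higher-cost workers make more valuable cover.

We capture this with prices. For a concave nondecreasing function $e:\mathbb R\to\mathbb R$, let
$$K_e(c)=\sup\{L(c):\ L\text{ is affine and nondecreasing, and }\pi L(\beta)\le(1-\pi)e(\beta)\text{ on }Z\}.$$
Call $e$ a **price schedule** if at least one such $L$ exists. One can read $K_e(c)$ as the outlay on cover, at prices $e$, needed to motivate a worker with cost $c$. Let $\check k$ be the convex envelope of $k$ on $[0,\bar\beta]$, that is, the supremum of its affine minorants.

**Proposition 4.** *For every test and either wage institution:*

(a) *A qualification rate $X$ is attainable if and only if*
$$\int_0^X K_e(c(x))\,dx\ \le\ \int_X^1 e(c(x))\,dx\quad\text{for every price schedule }e. \tag{4}$$

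(b) *All workers with $c\le\bar\beta$ can be induced to qualify if and only if*
$$\int_{[0,\bar\beta]}\check k\,dG\le 1-G(\bar\beta).$$

(c) *If $k$ is convex on $[0,\bar\beta]$, the cover policy maximizes $X$ and $S$ over all record systems, policies, and equilibria. Under competitive wages, $k$ is always convex. If $k$ is not convex, then for some cost distribution a secret policy attains $X>X^*$.*

Patty and Penn interpret BTB as a commitment device, and part (b) gives the reach of that idea. Under a fixed wage, $\bar\beta=w\int(f_1-f_0)^+$ is the largest return that any hiring rule can offer. So part (b) says exactly when concealment alone can motivate every worker whom an employer with commitment power could motivate.

## 7. Partial Bans and Social Welfare

We now fix a record system, which may say little about any individual's cost. Let $\pi_g$ be the belief about group $g$ under the box.

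Call the market **smooth** if $u_0$ and $u_1$ are functions of $\pi$ with the following properties on $(0,1)$: they are twice continuously differentiable, their derivatives are positive, and $u_1'/u_0'$ is strictly decreasing. A competitive market is smooth whenever $\ell$ is not constant. A fixed-wage market is smooth whenever $\ell$ has a positive, continuously differentiable density on $(0,\infty)$, as with normal test errors or in our example.

**Ex Ante Gains.** Patty and Penn define Pareto dominance by the worker's expected payoff before she learns her group. In that spirit, one outcome **dominates another ex ante** if it has strictly higher $X$, strictly higher $U_W$, and, under a fixed wage, strictly higher $U_E$. Under competition, profit is always zero.

**Proposition 5.** *Suppose the market is smooth and the $G_g$ are differentiable on $[0,\bar\beta]$, with equicontinuous derivatives.*

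(a) *Let $\rho_g=G_g'(\beta(\pi_g))$ measure how responsive group $g$ is to incentives. If the support of $(\pi_g,\rho_g)$ has nonempty interior in $\mathbb R^2$, then some transparent policy dominates the box ex ante.*

(b) *Suppose the belief $\pi$ under BTB lies in $(0,1)$ and $\beta'(\pi)\ne0$. Put $r=\beta(\pi)$. If the distribution of $(G_g(r),G_g'(r))$ is not concentrated on a line, then some transparent policy with two labels dominates BTB ex ante.*

Both conditions say that groups vary separately in how many members qualify and in how strongly they respond to incentives. The regulator can then transfer reputation from a group whose qualification rate reacts less favorably to it to a group whose rate reacts more favorably. The gain is of first order, while the value of the information lost is of smaller order. Part (b) needs only three groups.

For an instance of part (a), take the test in our example and let $G_g(r)=a+br$ on $[0,1/2]$. It suffices that $g=(a,b)$ have a positive density on an open set where $a,b>0$ and $a+b/2<1$.

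**Gains Without Losers.** A stricter standard requires that no worker be worse off, given her record, cost, and notice. Say that group $g$ has **slack** if $G_g(\beta(\pi_g))>\pi_g$. This means that, under the box, some of its members are indifferent about qualifying and stay unqualified. Let $\underline\pi$ be the essential infimum of $\pi_g$.

**Proposition 6.** *Suppose the market is smooth and $\sup_gG_g(\bar\beta)<1$, so that some share of every group never qualifies.*

(a) *If a positive mass of workers belong to groups with slack and $\pi_g>\underline\pi$, then some transparent policy has an equilibrium that Pareto dominates the box. No worker loses, the employer does not lose, and a positive mass of workers gain.*

(b) *Otherwise, in every equilibrium of every policy, transparent or secret, either a positive mass of workers are worse off than under the box, or every worker faces exactly the belief $\pi_g$.*

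Slack requires an atom in a group's cost distribution. With continuously distributed costs, therefore, every effective partial ban has losers.

Propositions 5 and 6 separate two readings of the Pareto gains that Patty and Penn discovered. Ex ante gains are a general feature of markets with rich heterogeneity. Gains without losers are special. In their Proposition 3, the advantaged group has slack. In their Proposition 6, hiring is unchanged over a range of beliefs, which cannot happen in a smooth market.

## 8. Empirical Implications

**Workers.** Suppose that race is visible and cannot be hidden. The market then divides by race, and Proposition 2 applies within each part. Because $z^+$ and $k$ do not depend on the population, we obtain the following.

**Corollary 2.** *Suppose records are perfect and the employer always observes a trait that takes finitely many values. Among transparent policies, $X$, $U_E$, and $S$ are maximized by running the cover policy separately for each value. If labels are named by their states, the trait carries no information about qualification given the label.*

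Thus the optimal policy gives employers no reason to substitute race for the hidden record. It does not equalize outcomes, since different races may hold different labels in different proportions.

**Employers.** Under fixed wages, Proposition 5 predicts that employers with detailed, multidimensional data benefit from some restriction on its use, even when they oppose a full ban. Finding that restriction requires evidence on how groups respond to incentives, in addition to their qualification rates.

## 9. Discussion, Extensions, and Conclusions

**Extensions.** Four limits of the analysis suggest further work.

1. **Coarse Records.** Propositions 2 and 4 bound what any record system can achieve. We do not give a closed-form optimum for an arbitrary fixed system of noisy records.
2. **Secrecy Under a Fixed Wage.** Proposition 4 settles the qualification rate. For profit, and for surplus when $k$ is not convex, we characterize the best secret policy only through the linear constraints of Proposition 1.
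3. **Equilibrium Selection.** A label may have pessimistic equilibria as well as the one we use. Attaining our bounds requires coordination on the better one.
4. **Richer Technologies.** We assume two skill levels and a test that works in the same way for all groups.

**Concluding Thoughts.** An employer without commitment power rewards investment only to the extent that he is unsure who has invested. Rules about what he may learn determine who supplies that uncertainty. The best transparent rule has it supplied by the workers for whom qualification is most costly, and gives each other worker only as much as she needs.

## Appendix A. Proofs

### Proof of Lemma 1

Let $P$ be the distribution of $\ell$ under $f_0$ on the inconclusive results. It is a measure on $(0,\infty)$ with mass $1-\phi_0$.

*Fixed wage.* For $\pi\in(0,1)$, let $\kappa=w(1-\pi)/((B-w)\pi)$. An optimal rule follows conclusive results, hires if $\ell>\kappa$, and rejects if $\ell<\kappa$. Hence $u_0/w$ ranges over $[P(\ell>\kappa),P(\ell\ge\kappa)]$. At $\pi=0$ and $\pi=1$ it equals its limiting values, $0$ and $1-\phi_0$. The pairs $(\pi,u_0)$ therefore form the graph of a nondecreasing function with its jumps filled in.

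Results are accepted in decreasing order of $\ell$, so
$$u_1=w\phi_1+\int_0^{u_0}\ell^*(v/w)\,dv,$$
where $\ell^*>0$ is the nonincreasing rearrangement of $\ell$ under $P$. This proves (a) and the first part of (b).

Next, $V/\pi$ is the maximum over hiring rules of
$$\frac{B-w}{w}u_1-\frac{1-\pi}{\pi}u_0 .$$
It is nonnegative and nondecreasing in $\pi$, and (c) follows. If $P$ has a positive $C^1$ density, then $u_0$ and $u_1$ are $C^2$ with positive derivatives and $u_1'/u_0'=\kappa$, so the market is smooth.

*Competitive wages.* Let $M=\pi f_1+(1-\pi)f_0$ and $J=\int f_0f_1/M$, with integrals taken over inconclusive results. Then
$$u_0=B\pi J,\qquad u_1=B\big(1-(1-\pi)J\big),\qquad \beta=B(1-J).$$
Both $u_q$ are continuous on $[0,1]$ by dominated convergence. Since $1/M$ is convex in $\pi$, (d) follows.

On $(0,1)$ the $u_q$ are infinitely differentiable, with $u_q'=B\int f_qf_0f_1/M^2>0$. The ratio $u_1'/u_0'$ is the mean of $\ell$ under the weights $\ell(\pi\ell+1-\pi)^{-2}dP$. Raising $\pi$ multiplies these weights by a strictly decreasing function of $\ell$. The mean therefore falls, strictly unless $\ell$ is constant. This proves (a), the first part of (b), and the claim about smoothness. Part (c) holds because $V=0$ and $y=B$.

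In both cases $\beta$ is concave in $u_0$ and nonnegative at the two ends of $Z$. Hence $0\le\beta\le u_1\le y$. ∎

### Proof of Lemma 2

The set defining $z(H)$ contains $\underline z$ and every equilibrium state. It is closed because $H$ is upper semicontinuous, so it has a maximum. It remains to show that $H(\beta-)\le\pi$ there.

This is immediate if $z(H)=\bar z$. Otherwise, $\pi(z)>H(\beta(z))$ for every $z>z(H)$, and we let $z$ decrease to $z(H)$. ∎

### Proof of Proposition 1

*Necessity.* The mass condition follows from (1). By (1) and Jensen's inequality conditional on $(g,s)$,
$$\mathbb E[\pi(\beta-t)^+]=\mathbb E[q(\beta-t)^+]\ge\mathbb E[q(r-t)^+]\ge\mathbb E[q(c-t)^+].$$
The second inequality in (2) is symmetric.

*Sufficiency.* We use the following theorem of Strassen (1965). Let $\mu$ and $\mu'$ be compactly supported measures on $\mathbb R$ of equal mass. Suppose that $\int(v-t)^+d\mu\le\int(v-t)^+d\mu'$ for all $t$. Then they have a coupling $(v,v')$ with $\mathbb E[v'\mid v]\ge v$.

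Apply this to $G^1$ and the distribution of $\beta$ under $\pi\,d\nu$. Then draw $z$ from its conditional distribution given $\beta$. This yields a coupling of $G^1$ and $\pi\,d\nu$ with $\mathbb E[\beta\mid c]\ge c$. After a reflection, the same theorem gives a coupling of $G^0$ and $(1-\pi)d\nu$ with $\mathbb E[\beta\mid c]\le c$.

Mark the first coupling by $s=1$ and the second by $s=0$, and add them. The result is a distribution of $(c,s,z)$ with cost marginal $G$. With perfect records, draw $(s,z)$ given $c$, send the notice $s$, and use the label $m=z$. Then $q=s$ satisfies (1). ∎

### Proof of Proposition 2

The map $z^+$ is nonincreasing. Since $\beta$ is continuous along $Z$,
$$0<k(c)<\infty\ \Rightarrow\ \beta(z^+(c))=c,\qquad\quad k(c)=\infty\ \Rightarrow\ c\ge\beta(\underline z). \tag{5}$$
Write $N(x)=1+k(c(x))$, so that the constraint in (3) reads $\int_0^XN\le1$. Let $\bar x$ be the supremum of the ranks with $N(x)<\infty$, or $0$ if there are none. The maximum in (3) exists by monotone convergence. Either $X^*=\bar x$, or $0<X^*<\bar x$ and $\int_0^{X^*}N=1$.

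*Equilibrium.* By (3), there are enough workers to supply the cover. The qualified share of label $x$ is $1/N(x)=\pi(z^+(c(x)))$, as required. Workers of rank $x$ are willing to qualify by the definition of $z^+$.

If label $x$ contains cover, its return is $c(x)$ by (5). The workers serving as cover have costs of at least $c(x)$, so they are willing to stay unqualified. The residual label is used only if $X^*=\bar x$. Its members then have $k(c)=\infty$, and by (5) they are willing to stay unqualified at $\underline z$.

*Part (a).* Take any equilibrium of any transparent policy, and let $a(x)$ be the probability that rank $x$ qualifies. By (1), qualified workers face $\pi>0$, and
$$\mathbb E[q/\pi]=\Pr[\pi>0]\le1, \tag{6}$$
where $0/0=0$. A qualified worker knows her state, so $\beta(z)\ge c$ and $z\le z^+(c)$. Thus $a$ vanishes above $\bar x$, and $\int_0^{\bar x}aN\le1$.

Each objective has the form $\mathbb E[q\,h(z,c)]$, where $h$ is $1$, $V/\pi$, or $y-c$. Put $F(x)=h(z^+(c(x)),c(x))$. By Lemma 1, $F$ is nonnegative and nonincreasing on $(0,\bar x)$, and the objective is at most $\int_0^{\bar x}aF$. The cover policy attains $\int_0^{X^*}F$.

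If $X^*=\bar x$, we are done. Otherwise let $\lambda=F(X^*)/N(X^*)$. Then $F-\lambda N$ is nonnegative below $X^*$ and nonpositive above it, so
$$\int_0^{\bar x}aF\ \le\ \lambda+\int_0^{\bar x}a(F-\lambda N)\ \le\ \lambda+\int_0^{X^*}(F-\lambda N)\ =\ \int_0^{X^*}F. \tag{7}$$

*Part (b).* By Lemma 2, the box with perfect records gives cost $c$ the state $z^+(c)$. The cover policy gives qualified and residual workers that same state. It gives a worker serving as cover the state of a weakly lower cost. So nobody's state falls, and neither does any payoff.

Now let $G$ be atomless. Consider a worker with cost $c'$ who covers a worker with cost $c$. Almost surely $c<c'$ and $c\ne\beta(\underline z)$. By (5), her payoff changes from $u_0(z^+(c'))$ to $u_0(z^+(c))$. The return at the first state is $c'$ or $\beta(\underline z)$, and the return at the second is $c$. The returns differ, so by Lemma 1(b) the values of $u_0$ differ, and she strictly gains. ∎

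### Proof of Proposition 3

Take any sequence of record systems with prediction errors $\delta_n\to0$. It suffices to establish the conclusion along a subsequence.

Rank workers by $\hat c$, breaking ties at random, and call this rank $x$. The monotone coupling of two distributions minimizes expected distance, so $\mathbb E|\hat c-c(x)|\le\delta_n$. Hence $\mathbb E|c-c(x)|\le2\delta_n$. Along a subsequence,
$$\Delta_n(x)=\mathbb E\big[\,|c-c(x)|\ \big|\ x\big]\to0\quad\text{for almost every }x.$$

Fix $\eta\in(0,1)$. Apply the cover policy to these ranks, but divert a fraction $\eta$ of all cover to the residual label. Select the highest equilibrium in every label. Rank $x$ now makes up the share
$$\sigma(x)=\frac1{1+(1-\eta)k(c(x))}$$
of label $x$. This share either equals $1$ or strictly exceeds $\pi(z^+(c(x)))$.

The quantile function is strictly increasing and $z^+$ is monotone. So for almost every $x<X^*$, we have $c(x)<\bar\beta$ and $z^+$ is continuous at $c(x)$. Take $z=z^+(c')$ for $c'$ slightly above $c(x)$, and lower it slightly if it equals $\bar z$. This gives states $z$ arbitrarily close to $z^+(c(x))$ with $\beta(z)>c(x)$ and $\pi(z)<\sigma(x)$.

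By Markov's inequality, the share of label $x$ with cost at most $\beta(z)$ is at least
$$\sigma(x)\Big(1-\frac{\Delta_n(x)}{\beta(z)-c(x)}\Big).$$
For large $n$ this exceeds $\pi(z)$. By Lemma 2, the lower limit of the state of label $x$ is therefore at least $z^+(c(x))$.

The quantities $X$, $U_E$, and $U_W$ are the expectations of $\pi$, $V$, and $\max\{u_0,u_1-c\}$. These are continuous and nondecreasing in the state, with values in $[0,\max\{1,B\}]$. Replacing each worker's cost by the quantile at her rank changes $U_W$ by at most $2\delta_n$. The joint distribution of rank and label does not depend on $n$, and it differs from that of the cover policy on a mass of at most $\eta$. By Fatou's lemma, each quantity has a lower limit of at least its cover-policy value minus $\eta\max\{1,B\}$. Choose $\eta$ small. ∎

### Proof of Proposition 4

*Part (a), necessity.* The function $K_e$ is convex, lower semicontinuous, and nondecreasing. It satisfies $\pi K_e(\beta)\le(1-\pi)e(\beta)$ on $Z$, where $0\cdot\infty=0$. By (1) and Jensen's inequality conditional on $(g,s)$,
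$$\mathbb E[qK_e(c)]\le\mathbb E[\pi K_e(\beta)]\le\mathbb E[(1-\pi)e(\beta)]\le\mathbb E[(1-q)e(c)].$$
Since $K_e$ and $e$ are nondecreasing, the first term is at least the left side of (4), and the last term is at most the right side.

*Part (a), sufficiency.* Let $G^1$ consist of the ranks below $X$, and $G^0$ of the rest. Let $A,D:\mathbb R\to\mathbb R$ be convex, with $A$ nondecreasing and $D$ nonincreasing. For a distribution $\nu$ on $Z$, define
$$\Lambda(\nu;A,D)=\int\big[\pi A(\beta)+(1-\pi)D(\beta)\big]d\nu-\int A\,dG^1-\int D\,dG^0 .$$

We claim that $\max_\nu\Lambda\ge0$. Adding the same constant to $A$ and $D$ leaves $\Lambda$ unchanged, so we may assume that the bracket has maximum zero on $Z$. Put $e=-D$. Every supporting line $L$ of $A$ then satisfies $\pi L(\beta)\le(1-\pi)e(\beta)$. So $e$ is a price schedule and $A\le K_e$. By (4), $\int A\,dG^1+\int D\,dG^0\le0$, which proves the claim.

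We now use the minimax theorem of Fan (1953). It allows maximum and infimum to be exchanged for a function that is affine in each of two variables ranging over convex sets, provided the maximizing variable ranges over a compact set and the function is continuous in it. Hence a single $\nu$ satisfies $\Lambda\ge0$ for all $(A,D)$.

Taking $(A,D)$ to be $(\pm1,0)$, $((\cdot-t)^+,0)$, and $(0,(t-\cdot)^+)$ gives the conditions of Proposition 1.

*Part (b).* We have $z\le z^+(\beta(z))$ and $\beta(z^+(c))\ge c$ for $c\le\bar\beta$. So a nondecreasing affine $L$ satisfies $\pi L(\beta)\le1-\pi$ on $Z$ exactly when $L\le k$ on $[0,\bar\beta]$. Since $k\ge0=k(0)$, it follows that $K_1=\check k$ on that interval.

Only workers with $c\le\bar\beta$ can qualify, so the question is whether $X=G(\bar\beta)$ is attainable. The stated inequality is (4) for $e\equiv1$, and is therefore necessary.

Conversely, suppose it holds, and let $e$ be any price schedule. Then $e(\bar\beta)\ge e(\beta(\underline z))\ge0$. For every constant $C>e(\bar\beta)$ we have $K_e\le CK_1$. The left side of (4) is thus at most $e(\bar\beta)(1-X)$. This is at most the right side, because ranks above $X$ have costs above $\bar\beta$.

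*Part (c).* The function $k$ is nondecreasing and left-continuous on $[0,\bar\beta]$, and so it is lower semicontinuous. Suppose it is convex. Since $1/\pi\ge1+k(\beta)$ at every state, (6) and Jensen's inequality give $\mathbb E[q(1+k(c))]\le1$ in any equilibrium. This is the constraint used in the proof of Proposition 2(a).

Next consider a qualified worker. Choose a state $\tilde z$ with $u_0(\tilde z)=\mathbb E[u_0\mid g,s]$. By Lemma 1(b), $\mathbb E[u_1\mid g,s]\le u_1(\tilde z)$. Hence $c\le r\le\beta(\tilde z)$, and so $\tilde z\le z^+(c)$. Output is affine and nondecreasing in $u_1$, which gives $\mathbb E[y\mid g,s]\le y(z^+(c))$. The argument ending in (7) now bounds $X$ and $S$.

Under competitive wages, Lemma 1(d) implies that $c\mapsto\max\{\pi:\beta(\pi)\ge c\}$ is concave. Its reciprocal, $1+k$, is therefore convex.

Finally, if $k$ is not convex, choose $c$ with $\check k(c)<k(c)$. Give a share $1/(1+\check k(c))$ of workers cost $c$, and give the rest a cost above $\bar\beta$. By part (b), all the former can be induced to qualify. But $X^*=1/(1+k(c))$ is smaller. ∎

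### Proof of Proposition 5

Fix a belief $\pi\in(0,1)$. Let $H$ be one of the $G_g$ or a mixture of them. By equicontinuity, for beliefs $p,p'$ within $O(\delta)$ of $\pi$,
$$H(\beta(p'))-H(\beta(p))=H'(\beta(\pi))\,\beta'(\pi)\,(p'-p)+o(\delta), \tag{8}$$
uniformly in $H$.

At belief $p$, the average payoff of such workers is $W_H(p)=u_0(p)+\int_0^{\beta(p)}H$. If $H(\beta(\pi))=\pi+O(\delta)$, then in the same range
$$W_H'(p)=\omega+o(1),\qquad \omega=(1-\pi)u_0'(\pi)+\pi u_1'(\pi)>0 .$$
Under a fixed wage, the envelope theorem gives $V'=(B-w)u_1/w+u_0>0$.

Suppose, then, that beliefs about such workers change within this range, and that their average rises by a positive multiple of $\delta$, up to $o(\delta)$. For small $\delta$, this strictly raises $X$, $U_W$, and fixed-wage profit. If the new equilibrium beliefs are higher still, the gains only grow. We construct such changes.

*Part (a).* In a smooth market, $\beta'$ vanishes at no more than one belief. So there are two interior points $(\pi,\rho_+)$ and $(\pi,\rho_-)$ of the support such that the numbers $d_\pm=1-\rho_\pm\beta'(\pi)$ satisfy $d_+>d_-$. Fix $t>0$ with $t(d_++d_-)<d_+-d_-$.

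For small $\delta$, let $R_\pm$ be the set of records with $(\pi_g,\rho_g)$ within $\delta^2$ of $(\pi\pm\delta,\rho_\pm)$. Both sets have positive mass. Draw random samples of equal mass from them, give these workers one common label, and disclose all other records.

For $g\in R_\pm$, we have $G_g(\beta(\pi_g))=\pi_g$ by continuity of $G_g$. So (8) gives
$$G_g(\beta(\pi+t\delta))-(\pi+t\delta)=-d_\pm(t\mp1)\delta+o(\delta).$$
The average over the common label is $\tfrac12[d_+-d_--t(d_++d_-)]\delta+o(\delta)$, which is positive. By Lemma 2, this label has an equilibrium belief of at least $\pi+t\delta$. Its members' average belief under the box was $\pi+O(\delta^2)$, and nobody else is affected.

*Part (b).* Let $d=1-G'(r)\beta'(\pi)$. We have $G(r)=\pi$, and $G(\beta(p))<p$ for $p>\pi$, so $d\ge0$.

The bounded vector $(G_g(r),G_g'(r))$ has a nonsingular covariance matrix. Hence there are bounded, mean-zero functions $a(g)$ and $b(g)$ with
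$$\mathbb E[aG_g(r)]=1,\quad \mathbb E[aG_g'(r)]=0,\quad \mathbb E[bG_g(r)]=0,\quad \mathbb E[bG_g'(r)]\,\beta'(\pi)=1.$$
Fix a small $\eta>0$, and assign the label $\pm$ with probability $\tfrac12[1\pm(\delta a(g)+\eta b(g))]$. Each label has mass $1/2$. By (8), their cost distributions $H_\pm$ satisfy
$$H_\pm(\beta(\pi+t\delta))-(\pi+t\delta)=[\pm1-(d\mp\eta)t]\,\delta+o(\delta).$$

Because $(d-\eta)/(d+\eta)<1$, we can choose $t_+>t_->1/(d+\eta)$ with $(d-\eta)t_+<1$. By Lemma 2, the two labels have equilibrium beliefs of at least $\pi+t_+\delta$ and $\pi-t_-\delta$. The average of these bounds exceeds $\pi$ by $(t_+-t_-)\delta/2$. ∎

### Proof of Proposition 6

By Lemma 2,
$$G_g(\beta(\pi_g)-)\le\pi_g,\qquad\text{and}\qquad G_g(\beta(p))<p\ \text{ for all }p>\pi_g. \tag{9}$$

*Part (a).* Choose $t>\underline\pi$ and $\eta>0$ so that the set
$$R=\{g:\ \pi_g>t,\ \ G_g(\beta(\pi_g))\ge\pi_g+\eta\}$$
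has positive mass. Records with $\pi_g\le t$ also have positive mass. Draw a small random sample from the latter and spread it over the labels in $R$, with $\varepsilon\le\eta$ newcomers per incumbent. Leave the state of every label unchanged.

By (9), the newcomers to label $g$ qualify at some rate $\xi<\pi_g$. Let the incumbents qualify at rate $\pi_g+\varepsilon(\pi_g-\xi)$. This lies between $\pi_g$ and $G_g(\beta(\pi_g))$, so it is consistent with optimal behavior. The label's overall rate remains $\pi_g$, and we have an equilibrium. The newcomers' states strictly rise, and all other states are unchanged.

*Part (b).* Take an equilibrium in which no worker is worse off than under the box. For each $(g,s)$, let $\xi=\Pr[q=1\mid g,s]$. Define the worker's **equivalent belief** $p$ by
$$u_0(p)=\mathbb E[u_0(\pi)\mid g,s].$$

*Step 1: Bounding qualification by the equivalent belief.* In a smooth market, $u_1$ is strictly concave in $u_0$. So $\mathbb E[u_1\mid g,s]\le u_1(p)$ and $r\le\beta(p)$, with equality only if $\pi=p$ almost surely given $(g,s)$. If $p<\pi_g$, the worker would be strictly worse off at every cost. Hence $p\ge\pi_g$.

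Also $\xi\le G_g(r)\le G_g(\beta(p))$. There are three cases.

- If $p>\pi_g$, then $\xi<p$ by (9).
- If $p=\pi_g>\underline\pi$, then $\xi\le p$, because the group has no slack.
- If $p=\pi_g=\underline\pi$, then either $\pi=\underline\pi$ almost surely given $(g,s)$, or $r<\beta(\pi_g)$. In the latter case, $\xi\le p$ by (9).

Thus $\xi\le p$ almost surely on the event $\{\pi>\underline\pi\}$.

*Step 2: A weighting inequality.* Let $\bar p=\sup_gG_g(\bar\beta)<1$. Since $\pi=\mathbb E[\xi\mid m]$, both $\pi$ and $p$ are at most $\bar p$. Fix $t>\underline\pi$. Choose $C>0$ greater than the maximum of $|u_0''/u_0'|$ on $[t,\bar p]$; any $C$ will do if that interval is empty. Set $\lambda(v)=\exp(Cv)$ for $v>t$, and $\lambda(v)=0$ otherwise. We claim that, almost surely,
$$\lambda(p)\big[u_0(p)-u_0(\pi)\big]\ \ge\ \lambda(\pi)u_0'(\pi)(p-\pi)\ \ge\ \lambda(\pi)u_0'(\pi)(\xi-\pi), \tag{10}$$
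where the last two terms are read as zero if $\pi\le t$. We also claim that the first inequality is strict whenever $p\ne\pi$ and $\max\{p,\pi\}>t$.

The second inequality follows from Step 1. For the first, both sides vanish if $p=\pi$ or $\max\{p,\pi\}\le t$. If $p>t\ge\pi$, the left side is positive and the right side is zero. If $\pi>t\ge p$, the left side is zero and the right side is negative.

If both exceed $t$, write $u_0(p)-u_0(\pi)=u_0'(v)(p-\pi)$ with $v$ between them. By the choice of $C$,
$$|\log u_0'(v)-\log u_0'(\pi)|<C|p-\pi|.$$
So $\lambda(p)u_0'(v)-\lambda(\pi)u_0'(\pi)$ has the strict sign of $p-\pi$. This proves both claims.

*Step 3: Taking expectations.* All terms in (10) are bounded. The first has mean zero by the definition of $p$. The last has mean zero because $\mathbb E[\xi\mid m]=\pi$. Both inequalities are therefore equalities almost surely.

Let $t$ decrease to $\underline\pi$ along a sequence. We conclude that $\pi=p=\xi$ whenever $\max\{p,\pi\}>\underline\pi$.

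If $p>\underline\pi$, then $\xi=p$, and the first case in Step 1 forces $p=\pi_g$. So $\pi=\pi_g$.

If $p=\underline\pi$, then $\pi_g=\underline\pi$ and $\pi\le p$ almost surely. Since $u_0$ is strictly increasing and $u_0(p)=\mathbb E[u_0(\pi)\mid g,s]$, we again have $\pi=p=\pi_g$. ∎
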